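\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\Ss}{\mathbb S}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\I}{\mathbb I}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\Cw}{C_{\mathrm{weak}}}
\newcommand{\Gin}{\Gamma_{\mathrm{in}}}
\newcommand{\ddt}{\frac{d}{dt}}
\renewcommand{\rho}{\varrho}

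\title[Weak solutions for non-Newtonian active nematics]{Weak solutions to a Beris--Edwards type model for compressible active nematics with non-Newtonian stress}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider compressible active nematic liquid crystals in a bounded Lipschitz domain of $\R^3$, with inflow--outflow boundary data and a viscous stress generated by a convex potential. Bhandari, Majumdar and Ne\v{c}asov\'a constructed dissipative solutions, whose momentum balance contains an unidentified Reynolds stress. We prove that, for potentials of growth $q>3$, there are global weak solutions: the Reynolds stress is absent and the rheological law holds almost everywhere. Large data, vacuum and every adiabatic exponent $\gamma>1$ are allowed. To our knowledge, this is new even for the compressible power-law fluid without nematic order. The main tool is a Lipschitz truncation obtained by a density-weighted projection. We also lower the coercivity exponent needed for dissipative solutions from $4/3$ to any $q>6/5$, and to any $q>1$ if the initial order parameter is bounded.
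\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Active nematics are suspensions of elongated, self-driven units, such as bacteria or bundles of microtubules. The units align with their neighbours and exert a stress on the surrounding fluid. In the Landau--de Gennes description, the alignment is recorded by a tensor $Q$ in the space $S^3_0$ of symmetric traceless $3\times3$ matrices. The other unknowns are the density $\rho$, the velocity $u$ and the concentration $c$ of active units.

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain and $\Omega_T=(0,T)\times\Omega$. We study the system of \cite{CMWZ,BMN}:
\begin{align}
&\partial_t\rho+\Div(\rho u)=0,\label{eq:rho}\\
&\partial_t(\rho u)+\Div(\rho u\otimes u)=\Div\T,\qquad \T=\Ss-p(\rho)\I+\tau+\sigma_r+\sigma_a,\label{eq:u}\\
&\partial_tc+u\cdot\nabla c=D_0\Delta c,\label{eq:c}\\
&\partial_tQ+u\cdot\nabla Q+[Q,\Lambda]=\Gamma H.\label{eq:Q}
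\end{align}
Here $[A,B]=AB-BA$, the tensors $\D u$ and $\Lambda$ are the symmetric and antisymmetric parts of $\nabla u=(\partial_ju_i)$, and
\begin{gather*}
H=\Delta Q-\tfrac12(c-c_*)Q+b\big(Q^2-\tfrac13|Q|^2\I\big)-c_*|Q|^2Q,\qquad
G=\tfrac12|\nabla Q|^2+\tfrac12|Q|^2+\tfrac{c_*}4|Q|^4,\\
\tau=G\I-(\partial_iQ:\partial_jQ)_{ij},\qquad \sigma_r=[Q,\Delta Q],\qquad \sigma_a=\sigma_*c^2Q,
\end{gather*}
with $D_0,\Gamma,c_*>0$ and $b,\sigma_*\in\R$. The viscous stress obeys the rheological law
\begin{equation}\label{law}
\Ss\in\partial F(\D u),\quad\text{equivalently}\quad \Ss:\D u=F(\D u)+F^*(\Ss).
\end{equation}
We assume that, for some $q>1$ and $\kappa_0,\kappa_1>0$,
\begin{equation}\label{F}
F:\R^{3\times3}_{\rm sym}\to[0,\infty)\text{ is convex},\quad F(0)=0,\quad F(\D)\ge\kappa_0\big|\D-\tfrac13(\tr\D)\I\big|^q-\kappa_1 .
\end{equation}

\noindent\emph{Initial conditions.} We prescribe $(\rho,\rho u,c,Q)(0)=(\rho_0,m_0,c_0,Q_0)$ with finite energy:
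\begin{equation}\label{ic}
\rho_0\ge0,\quad P(\rho_0),\ \frac{|m_0|^2}{\rho_0}\in L^1(\Omega),\quad 0<\underline c\le c_0\le\overline c,\quad Q_0\in H^1(\Omega;S^3_0).
\end{equation}
Here $m_0=0$ on $\{\rho_0=0\}$, and $P$ is the pressure potential of Section \ref{sec:pressure}.

\smallskip
\noindent\emph{Boundary conditions.} With $\mathbf n$ the outer normal and $\Gin=\{u_B\cdot\mathbf n<0\}$, we require
\begin{equation}\label{bc}
u=u_B,\quad Q=Q_B,\quad \nabla c\cdot\mathbf n=0\ \text{ on }\partial\Omega,\qquad \rho=\rho_B\ \text{ on }\Gin .
\end{equation}
The data are independent of time, $u_B\in C^1_c(\R^3;\R^3)$, $\rho_B$ is bounded above and away from zero, and $Q_B=Q_0|_{\partial\Omega}\in L^\infty(\partial\Omega)$.

\smallskip
For a Newtonian stress and $\gamma>3/2$, Chen, Majumdar, Wang and Zhang \cite{CMWZ} obtained weak solutions by the method of Lions \cite{Lions} and Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP}. That method identifies the pressure through the effective viscous flux, and it relies on the linear, isotropic form of $\Ss$. For the law \eqref{law} with $q=4/3$, Bhandari, Majumdar and Ne\v{c}asov\'a \cite{BMN} constructed dissipative solutions in the sense of Abbatiello, Feireisl and Novotn\'y \cite{AFN}. Such a solution satisfies \eqref{eq:u} only up to a measure, and it is not required to satisfy \eqref{law}.

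Even when $Q=0$, the weak solutions known to us for a nonlinear stress require special structure. Mamontov \cite{Mam} and Basari\'c \cite{Bas} work with a linear pressure. Feireisl, Liao and M\'alek \cite{FLM} use a singular bulk viscosity which keeps $\Div u$ bounded. Pokorn\'y and Szlenk \cite{PS} treat a system without inertia, and Burtea and Szlenk \cite{BS} treat steady flows. For recent results in one space dimension, see \cite{BBS,LYZ}. The note \cite{ZP} on power-law stresses leaves, as far as we know, the compactness of the density open. The recent multidimensional work \cite{BLS} again concerns dissipative solutions.

We improve the theorem of \cite{BMN} in two directions. For potentials of growth $q>3$, we remove the defect measures and prove \eqref{law}, also in vacuum regions. For dissipative solutions, we show that the exponent $4/3$, which \cite{BMN} attributes to the active stress, can be lowered.

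Several ingredients come from earlier work. Our intermediate approximation uses the Gr\"onwall argument of \cite{FLM} for bounded divergence. The idea of replacing the effective flux by the sign of a dissipation defect, and then transporting the power $1/\gamma$ of the pressure defect, is due to Bresch and Burtea \cite{BB}. The pressure estimates use the test functions and truncations of \cite{Lions,FNP}.

The new step is to obtain that sign when inertia and vacuum are present and the pressure is not known to be integrable against $\Div u$. Lipschitz truncation \cite{AF,DRW} is the usual remedy for such a lack of integrability, but its parabolic version needs a time derivative of $u$, whereas we only control that of $\rho u$. Instead, at each time we project the velocity onto a set of Lipschitz fields in the metric of $L^2(\rho\,dx)$. The time derivative is then handled by the envelope principle from optimization \cite{MS}.

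\subsection*{Paper organization}
Section \ref{sec:main} contains the definitions and the main theorem. Energy bounds are derived in Section \ref{sec:apriori}, and Galerkin solutions are built in Section \ref{sec:approx}. Section \ref{sec:weak} studies weak limits and yields dissipative solutions. Sections \ref{sec:N} and \ref{sec:eps} carry out the two limits leading to weak solutions. Section \ref{sec:remarks} describes what remains open, and the appendix collects auxiliary results.

\section{Concepts of solution and main result}\label{sec:main}

We write $L^aL^s=L^a(0,T;L^s(\Omega))$, and similarly for Sobolev spaces. The signs $\int$ and $\iint$ without a domain refer to $\Omega$ and $\Omega_T$. We put $q'=q/(q-1)$ and
\[
v=u-u_B,\qquad K=\Delta Q-Q-c_*|Q|^2Q .
\]
The field $v$ is extended by zero outside $\Omega$, so that $u$ is defined on $\R^3$. For a function $B$ of one variable, $\widehat B(r)=rB'(r)-B(r)$. We call $B\in C^1[0,\infty)$ \emph{admissible} if it is constant for large $r$. An example is $\Theta_k(r)=k\Theta(r/k)$, where $\Theta$ is smooth and concave, $\Theta(r)=r$ for $r\le1$ and $\Theta(r)=2$ for $r\ge3$.

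\subsection{Equation of state}\label{sec:pressure}
As in \cite{AFN,BMN}, we assume
\begin{equation}\label{p}
\begin{gathered}
p\in C[0,\infty)\cap C^2(0,\infty),\quad p(0)=0,\quad p'>0\text{ on }(0,\infty),\quad \widehat P=p,\quad P(0)=0,\\
P-\underline a\,p\ \text{ and }\ \overline a\,p-P\ \text{ are convex for some }\underline a,\overline a>0 .
\end{gathered}
\end{equation}
Thus $\underline ap''\le P''=p'/r\le\overline ap''$. Both $p$ and $P$ are therefore strictly convex, and $p'/r$ is integrable near $0$, which forces $p'(0)=0$. Adding a linear function to $P$, we normalize $P'(0)=0$. Integration gives
\begin{equation}\label{pP}
\underline ap'\le P'\le\overline ap',\qquad \underline ap\le P\le\overline ap,\qquad rp'(r)\le Cp(r).
\end{equation}
Since $rP'\ge(1+1/\overline a)P$, there is $\gamma>1$ with $r^\gamma\le C(1+P(r))$. We fix any such $\gamma$. For $p=ar^\gamma$ we take the adiabatic exponent.

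\subsection{Continuity equation}
Let $\mu=(u_B\cdot\mathbf n)\,dS\,dt$ on $(0,T)\times\partial\Omega$. We say that $z$ \emph{is transported with source $f$, initial value $z_0$ and boundary value $z^\partial\in L^1(|\mu|)$} if
\begin{equation}\label{transport}
\iint\big(z\partial_t\varphi+zu\cdot\nabla\varphi+f\varphi\big)+\int z_0\varphi(0)=\int_{(0,T)\times\partial\Omega} z^\partial\varphi\,d\mu
\end{equation}
for all $\varphi\in C^1_c([0,T)\times\R^3)$. The density must satisfy \eqref{transport} with source $0$, initial value $\rho_0$, and a boundary value $\rho^\partial\ge0$ such that $\rho^\partial=\rho_B$ on $\Gin$ and $P(\rho^\partial)\in L^1(|\mu|)$. It is \emph{renormalized} if, for each admissible $B$, the function $B(\rho)$ is transported with source $-\widehat B(\rho)\Div u$ and values $B(\rho_0)$, $B(\rho^\partial)$.

\subsection{Momentum balance}
For a positive semidefinite matrix measure $\mathfrak R\in L^\infty(0,T;\mathcal M(\overline\Omega))$ and all $\varphi\in C^1_c([0,T)\times\Omega;\R^3)$,
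\begin{equation}\label{w:u}
\iint\big(\rho u\cdot\partial_t\varphi+(\rho u\otimes u-\T):\nabla\varphi\big)+\int_0^T\!\!\int_{\overline\Omega}\nabla\varphi:d\mathfrak R\,dt+\int m_0\cdot\varphi(0)=0 .
\end{equation}

\subsection{Concentration and order parameter}
For all $\psi\in C^1_c([0,T)\times\overline\Omega)$ and $\Psi\in C^1_c([0,T)\times\Omega;\R^{3\times3})$,
\begin{align}
&\iint\big(c\,\partial_t\psi+c\Div(\psi v)-\psi\,u_B\cdot\nabla c-D_0\nabla c\cdot\nabla\psi\big)+\int c_0\psi(0)=0,\label{w:c}\\
&\iint\big(Q:(\partial_t\Psi+u\cdot\nabla\Psi+\Psi\Div u)+(\Gamma H-[Q,\Lambda]):\Psi\big)+\int Q_0:\Psi(0)=0 .\label{w:Q}
\end{align}

\subsection{Energy inequality}
Set $\mathcal E=\int\big(\frac12\rho|v|^2+P(\rho)+\frac12c^2+G\big)$ and
\begin{multline*}
\mathcal W=\int\big(\Ss+\sigma_r-p(\rho)\I-\rho v\otimes u\big):\nabla u_B\\
+\int\Big((u_B\cdot\nabla Q):K-c\,u_B\cdot\nabla c+\big(\tfrac12c^2\I-\sigma_a\big):\nabla v\Big).
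\end{multline*}
The energy defect is a measure $\mathfrak E\in L^\infty(0,T;\mathcal M^+(\overline\Omega))$ with $\underline d\,\mathfrak E\le\tr\mathfrak R\le\overline d\,\mathfrak E$ for positive constants $\underline d,\overline d$. We require
\begin{multline}\label{energy}
\ddt\big(\mathcal E+\mathfrak E(\overline\Omega)\big)+\int\big(F(\D u)+F^*(\Ss)+D_0|\nabla c|^2+\Gamma H:K\big)\\
+\int_{\partial\Omega}P(\rho^\partial)u_B\cdot\mathbf n\,dS\le\mathcal W-\int_{\overline\Omega}\nabla u_B:d\mathfrak R .
\end{multline}
This inequality is tested with nonnegative functions in $C^1_c[0,T)$, and the initial value is the energy of the data \eqref{ic}.

\begin{defi}\label{def}
A \textbf{dissipative solution} is a collection $(\rho,u,c,Q,\Ss)$ satisfying the continuity equation and \eqref{w:u}--\eqref{energy} for some $\mathfrak R,\mathfrak E$ as above, with
\begin{gather*}
0\le\rho\in\Cw([0,T];L^\gamma),\quad \rho u\in\Cw([0,T];L^{\frac{2\gamma}{\gamma+1}}),\quad v\in L^qW^{1,q}_0,\quad \mathcal E\in L^\infty(0,T),\\
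\Ss\in L^1(\Omega_T;\R^{3\times3}_{\rm sym}),\quad \underline c\le c\le\overline c,\quad c\in L^2H^1,\\
Q\in L^{q'}(\Omega_T;S^3_0),\quad Q-Q_0\in L^\infty H^1_0,\quad \Delta Q\in L^2(\Omega_T).
\end{gather*}
It is a \textbf{weak solution} if $\mathfrak R=0$, $\mathfrak E=0$, the density is renormalized, and $\Ss\in\partial F(\D u)$ a.e.\ in $\Omega_T$.
\end{defi}

\begin{remark}
By Young's inequality and Lemma \ref{lem:K}, \eqref{energy} implies an energy inequality with unspecified constants, of the kind used in \cite{BMN}. Elliptic regularity gives $Q\in L^2H^2_{\rm loc}$, and $Q\in L^2H^2$ if $\partial\Omega$ is $C^{1,1}$ and $Q_B\in H^{3/2}(\partial\Omega)$. The global $H^2$ bound is listed in \cite{BMN} for Lipschitz domains. We neither claim nor use it there, since the underlying elliptic estimate can fail.
\end{remark}

\begin{theorem}[\textbf{Global existence}]\label{thm}
Let $T>0$, let $\Omega\subset\R^3$ be a bounded Lipschitz domain, and assume \eqref{F}--\eqref{bc} and \eqref{p}.
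\begin{itemize}
\item[(i)] Suppose that $q>3$ and $F(\D)\le\kappa_2(1+|\D|^q)$ for some $\kappa_2$. Suppose also that either $p(\rho)=a\rho^\gamma$ with $a>0$, $\gamma>1$, or $p$ is any law \eqref{p} with $\gamma\ge q'$. Then there exists a weak solution.
\item[(ii)] Suppose that $q>6/5$, or that $q>1$ and $Q_0\in L^\infty(\Omega)$. Then there exists a dissipative solution.
\end{itemize}
\end{theorem}

In (i), $F$ need not be differentiable or strictly convex, so yield stresses are allowed. If $Q_0=0$, the construction gives $Q\equiv0$. The choice $F=|\D|^q/q$ then yields the following.

\begin{coro}
For every $q>3$, $\gamma>1$ and $a>0$, the system
\[
\partial_t\rho+\Div(\rho u)=0,\qquad \partial_t(\rho u)+\Div(\rho u\otimes u)+a\nabla\rho^\gamma=\Div\big(|\D u|^{q-2}\D u\big)
\]
has a renormalized finite energy weak solution on $(0,T)$ for all data $\rho_0,m_0,\rho_B,u_B$ as above.
\end{coro}

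\subsection*{Strategy of the proof}
We solve the momentum equation in a space of dimension $N$, adding the convex penalty $\frac\eps2\|\Div v\|_{L^\infty}^2$ to the viscous potential. The other equations are not modified. Part (ii) follows by taking $\eps=0$ and $N\to\infty$. For part (i), we first let $N\to\infty$ with $\eps>0$, so that the density stays bounded. Lipschitz test functions are then available, and we use them to let $\eps\to0$.

\section{A-priori estimates}\label{sec:apriori}

Direct computation gives $(\Div\tau)_i=-\partial_iQ:K$, $\sigma_r=[Q,K]$, and
\begin{equation}\label{cancel}
[Q,\Lambda]:Y=[Q,Y]:\nabla u\ \text{ for symmetric }Y,\qquad \int\tau:\nabla w=\int(w\cdot\nabla Q):K
\end{equation}
for Lipschitz $w$ vanishing on $\partial\Omega$. When $q>3$, we use the last expression to define $\int\tau:\nabla w$ for all $w\in W^{1,q}_0\subset L^\infty$. If $Q$ solves \eqref{eq:Q} with $\partial_tQ,\Delta Q\in L^2(\Omega_T)$ and $u$ is Lipschitz in $x$, then, $Q_B$ being independent of time,
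\begin{equation}\label{elastic}
\ddt\int G=-\int\partial_tQ:K=\int\big((u\cdot\nabla Q):K+\sigma_r:\nabla u-\Gamma H:K\big).
\end{equation}
For $\underline c\le c\le\overline c$ we have $|H-K|^2\le CG$, and hence $H:K\ge\frac12|K|^2-CG$.

\begin{lemma}\label{lem:K}
If $Q-Q_0\in H^1_0$ and $\Delta Q\in L^2$, then $\|\Delta Q\|_{L^2}^2+c_*^2\|Q\|_{L^6}^6\le\frac32\|K\|_{L^2}^2+C$.
\end{lemma}

\begin{proof}
Let $M=\|Q_B\|_{L^\infty}$ and $Y=(|Q|^2-M^2)^+Q$. The functions $Y_k=\min\{(|Q|^2-M^2)^+,k\}Q$ belong to $H^1_0$ and satisfy $\nabla Q:\nabla Y_k\ge0$. Letting $k\to\infty$ gives $\int\Delta Q:Y\le0$, so
\[
\|\Delta Q\|_{L^2}^2+c_*^2\|Y\|_{L^2}^2\le\|\Delta Q-c_*Y\|_{L^2}^2 .
\]
Now use $|\Delta Q-c_*Y-K|\le C|Q|$, $|Y|^2\ge|Q|^6-2M^2|Q|^4$ and Young's inequality.
\end{proof}

\begin{prop}\label{prop:apriori}
Let $q$ and $Q_0$ be as in Theorem \ref{thm}(ii), and let $\eps\ge0$. Let $v\in C([0,T];C^1(\overline\Omega))$ vanish on $\partial\Omega$, and put $h=\|\Div v\|_{L^\infty(\Omega)}$. Suppose that $\rho,c,Q$ solve \eqref{eq:rho}, \eqref{eq:c}, \eqref{eq:Q}, \eqref{bc}, with $\rho,\rho^\partial$ nonnegative and bounded, $\underline c\le c\le\overline c$, and $\nabla c,\partial_tQ,\Delta Q\in L^2(\Omega_T)$. Suppose also that \eqref{law} holds and that
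\begin{equation}\label{kinetic}
\ddt\int\tfrac12\rho|v|^2=-\int\T:\nabla v-\int\rho v\otimes u:\nabla u_B-\eps h^2 .
\end{equation}
Then \eqref{energy} holds with $\mathfrak R=0$, $\mathfrak E=0$, and
\begin{multline}\label{bounds}
\sup_t\mathcal E+\iint\big(|\nabla v|^q+F^*(\Ss)+|\nabla c|^2+|\Delta Q|^2+|Q|^{q'}\big)\\
+\|P(\rho^\partial)\|_{L^1(|\mu|)}+\eps\int_0^Th^2\,dt\le C .
\end{multline}
The constant does not depend on $\eps$. It depends on the initial density and velocity only through a bound for $\mathcal E(0)$. If $Q_0$ is bounded, then also $|Q|\le C$.
\end{prop}

\begin{proof}
Lemma \ref{lem:chain} and equation \eqref{eq:c} give
\begin{gather*}
\ddt\int P(\rho)+\int_{\partial\Omega}P(\rho^\partial)u_B\cdot\mathbf n\,dS=-\int p(\rho)\Div u,\\
\ddt\int\tfrac12c^2+D_0\int|\nabla c|^2=\int\big(\tfrac12c^2\Div v-c\,u_B\cdot\nabla c\big).
\end{gather*}
Add these to \eqref{elastic} and \eqref{kinetic}, and use \eqref{cancel}. We obtain \eqref{energy} as an equality, with the extra term $\eps h^2$ on the left.

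If $Q_0$ is bounded, we use the maximum principle for the corotational equation (cf.\ \cite{GR}). Choose $M\ge\|Q_0\|_{L^\infty}$ so that $(H-\Delta Q):Q\le0$ for $|Q|\ge M$, and test \eqref{eq:Q} with $(1-M/|Q|)^+Q\in H^1_0$. Since $[Q,\Lambda]:Q=0$, the quantity $y=\int((|Q|-M)^+)^2$ satisfies $y'\le\|\Div u\|_{L^\infty}y$. Hence $|Q|\le M$.

If $q>6/5$, then $q'<6$. In both cases, therefore, $\int|Q|^{q'}\le\delta\|K\|_{L^2}^2+C_\delta$ for every $\delta>0$. By Korn's inequality, $\int|\nabla v|^q\le C\int F(\D u)+C$. Consequently
\[
\Big|\int\big(\tfrac12c^2\I-\sigma_a\big):\nabla v\Big|\le\delta\int\big(F(\D u)+|K|^2\big)+C_\delta .
\]
Next, $\Ss:\nabla u_B\le\frac12F^*(\Ss)+\frac12F(2\D u_B)$. The remaining terms of $\mathcal W$ are bounded by $\delta\int(|K|^2+|\nabla c|^2)+C_\delta(1+\mathcal E)$. The inflow part of the boundary integral is fixed by the data, and $F^*\ge0$. Gr\"onwall's lemma and Lemma \ref{lem:K} give \eqref{bounds}.
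\end{proof}

\section{Existence of approximate solutions}\label{sec:approx}

Let $X_N\subset C_c^\infty(\Omega;\R^3)$ be increasing spaces of dimension $N$, with the $L^2$ norm, whose union is $C^1$-dense in $C_c^\infty(\Omega;\R^3)$. Put $\rho_{0,j}=\max\{1/j,\min\{\rho_0,j\}\}$. Choose $v_{0,j}\in\bigcup_NX_N$ such that $\sqrt{\rho_{0,j}}(v_{0,j}+u_B)\to m_0/\sqrt{\rho_0}$ in $L^2$. The initial energies then converge to that of \eqref{ic}. Define
\[
\mathcal G(w)=\int\big((\rho v\otimes u-\T):\nabla w-\rho(u\cdot\nabla u_B)\cdot w\big).
\]
The approximate momentum balance is
\begin{equation}\label{M}
\Big|\ddt\int\rho v\cdot w-\mathcal G(w)\Big|\le\eps h(t)\|\Div w\|_{L^\infty}\quad\text{for a.e. }t,
\end{equation}
where $t\mapsto\int\rho v\cdot w$ is absolutely continuous. By the continuity equation, the expression inside the modulus equals $\ddt\int\rho u\cdot w-\int(\rho u\otimes u-\T):\nabla w$.

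\begin{prop}[\textbf{Galerkin solutions}]\label{prop:gal}
Let $q,Q_0$ be as in Theorem \ref{thm}(ii), let $0\le\eps\le1$, and let $v_{0,j}\in X_N$. There exist $v\in H^1(0,T;X_N)$ and $\rho,c,Q,\Ss$, with initial values $v_{0,j},\rho_{0,j},c_0,Q_0$, which satisfy the hypotheses of Proposition \ref{prop:apriori}, and \eqref{M} for all $w\in X_N$.
\end{prop}

\begin{proof}
First let $u\in u_B+C([0,T];X_N)$ be given. Lemma \ref{lem:exist} provides $\rho$. The linear Neumann problem \eqref{eq:c} has a unique solution in $L^2H^1\cap C([0,T];L^2)$, and $\underline c\le c\le\overline c$ by the maximum principle.

In \eqref{eq:Q}, subtract from $Q$ the harmonic extension of $Q_B$. The lower order terms define a map $H^1(\Omega;S^3_0)\to L^2(\Omega;S^3_0)$ which is Lipschitz on bounded sets, uniformly in $t$. Maximal $L^2$ regularity of the Dirichlet Laplacian and the contraction principle give a unique local solution, continuous in $H^1$, with $\partial_tQ,\Delta Q\in L^2$. By \eqref{elastic} and Lemma \ref{lem:K} it is global, with bounds depending on $u$ only through $\sup_t\|u\|_{C^1}$. Compactness and uniqueness show that $c\in L^2(\Omega_T)$ and $Q\in L^2H^1$ depend continuously on $u$, and that $\Delta Q\in L^2(\Omega_T)$ depends weakly continuously on $u$.

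Let $J(w)=\frac\eps2\|\Div w\|_{L^\infty}^2$ on $X_N$. Every $\zeta\in\partial J(v)$ satisfies
\begin{equation}\label{J}
\zeta(v)=\eps\|\Div v\|_{L^\infty}^2,\qquad|\zeta(w)|\le\eps\|\Div v\|_{L^\infty}\|\Div w\|_{L^\infty}.
\end{equation}
Let $\pi_R$ be the radial retraction of $X_N$ onto its ball of radius $R$. Given $\tilde v\in C([0,T];X_N)$, put $u=u_B+\pi_R\tilde v$ and determine $\rho,c,Q$ as above. Let $\mathcal T(\tilde v)$ be the set of all $v\in H^1(0,T;X_N)$ with $v(0)=v_{0,j}$ and
\begin{equation}\label{gal}
\int\rho(\partial_tv+u\cdot\nabla u)\cdot w+\int\T:\nabla w+\zeta(w)=0\qquad(w\in X_N),
\end{equation}
for some measurable selections $\Ss\in\partial F(\D u)$ and $\zeta\in\partial J(\pi_R\tilde v)$.

The density is bounded below in terms of $R$, and the subdifferentials are locally bounded. The sets $\mathcal T(\tilde v)$ are thus nonempty, convex and contained in one closed ball of $H^1(0,T;X_N)$. This ball is compact in $C([0,T];X_N)$. The graph of $\mathcal T$ is closed, because subgradient inequalities survive uniform convergence of the arguments and weak-$*$ convergence of the subgradients. The Kakutani--Fan--Glicksberg theorem gives $v\in\mathcal T(v)$.

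On any interval $[0,t]$ where $\|v\|_{L^2}\le R$, we have $u=u_B+v$. There \eqref{gal}, \eqref{J} and the continuity equation give \eqref{kinetic} and \eqref{M}. By \eqref{bounds} and the equivalence of norms on $X_N$, the integral $\int_0^t\|\Div u\|_{L^\infty}$ is bounded independently of $R$. Lemma \ref{lem:exist} then bounds $\rho$ from below, and the kinetic energy gives $\|v\|_{L^2}\le R_0$ with $R_0$ independent of $R$. For $R>R_0$, the retraction is never active.
\end{proof}

\section{Weak limits and dissipative solutions}\label{sec:weak}

This section applies to each of the limits taken in the paper. We consider a sequence $(\rho_n,u_n,c_n,Q_n,\Ss_n)$ of Galerkin solutions with $N_n\to\infty$, or of the solutions provided by Proposition \ref{prop:eps} below. The index $j$ of the data is either fixed or tends to infinity, and $\rho_0$ stands for the limiting initial density. The bounds \eqref{bounds} hold uniformly. Each $\rho_n$ is bounded, hence renormalized by Lemma \ref{lem:chain}. We pass to subsequences without comment, and bars denote weak limits.

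\subsection{Basic convergences}\label{sec:basic}
We have $v_n\wto v$ in $L^qW_0^{1,q}$ and $\rho_n^\partial\wto\rho^\partial$ in $L^\gamma(|\mu|)$. Since $F$ is finite, $F^*$ is superlinear, so $\Ss_n$ is equi-integrable and $\Ss_n\wto\Ss$ in $L^1$. The equations give equicontinuity in time. Therefore
\begin{gather*}
\rho_n\to\rho\ \text{ in }\Cw([0,T];L^\gamma),\qquad \rho_nu_n\to m\ \text{ in }\Cw([0,T];L^{\frac{2\gamma}{\gamma+1}}),\\
B(\rho_n)\to\overline B\ \text{ in }\Cw([0,T];L^s)\quad(B\text{ admissible},\ s<\infty).
\end{gather*}
The last convergence is strong in $C([0,T];(W^{1,q})^*)$, so $B(\rho_n)u_n\wto\overline Bu$. Also,
\[
\|(\rho_n-\Theta_k(\rho_n))u_n\|_{L^1}\le\|\sqrt{\rho_n}u_n\|_{L^2}\|\rho_n1_{\rho_n>k}\|_{L^1}^{1/2}\le Ck^{(1-\gamma)/2}.
\]
Since $\overline{\Theta_k}\to\rho$ in $L^1$, we get $m=\rho u$.

By \eqref{w:c} and \eqref{w:Q}, $\partial_tc_n$ and $\partial_tQ_n$ are bounded in $L^1H^{-3}$. The Aubin--Lions--Simon lemma gives strong convergence of $c_n$ and $Q_n$ in $L^2(\Omega_T)$. Moreover, $\iint|\nabla(Q_n-Q)|^2=-\iint(Q_n-Q):\Delta(Q_n-Q)\to0$. Thus, for all $s<\infty$,
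\begin{equation}\label{cQ}
c_n\to c\text{ in }L^s(\Omega_T),\quad Q_n\to Q\text{ in }L^sH^1\cap L^{q'}(\Omega_T),\quad(\nabla c_n,K_n)\wto(\nabla c,K)\text{ in }L^2 .
\end{equation}
For the $L^{q'}$ convergence we used $q'<6$ or the uniform bound on $|Q_n|$. It follows that $\tau_n\to\tau$ in $L^1$, $\sigma_{a,n}\to\sigma_a$ in $L^{q'}$, $H_n-K_n\to H-K$ in $L^2$, and $\sigma_{r,n}\wto\sigma_r$ in $L^{3/2}$. The continuity equation, \eqref{w:c} and \eqref{w:Q} pass to the limit.

\subsection{Limits in the momentum balance and the energy inequality}\label{sec:diss}
Taking weak-$*$ limits in $L^\infty(0,T;\mathcal M(\overline\Omega))$, define, as in \cite{AFN},
\[
\mathfrak R=\overline{\rho u\otimes u+p(\rho)\I}-\big(\rho u\otimes u+p(\rho)\I\big),\qquad
\mathfrak E=\overline{\tfrac12\rho|u|^2+P(\rho)}-\big(\tfrac12\rho|u|^2+P(\rho)\big).
\]
These are nonnegative, because $p$, $P$ and $(\rho,m)\mapsto(m\cdot\xi)^2/\rho$ are convex and lower semicontinuous. The convexity conditions in \eqref{p} make $\tr\mathfrak R$ and $\mathfrak E$ comparable. The dissipation and the outflow term in \eqref{energy} are weakly lower semicontinuous, and $\mathcal W_n$ converges in distributions to $\mathcal W-\int\nabla u_B:d\mathfrak R$. Hence the limit satisfies \eqref{energy}. If $\eps_n\to0$, then $\eps_nh_n\to0$ in $L^2(0,T)$, and \eqref{M} yields \eqref{w:u}.

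Applying this to Galerkin solutions with $\eps=0$ and $j,N\to\infty$ proves Theorem \ref{thm}(ii).

\subsection{Oscillations}
\emph{From now on, the hypotheses of Theorem \ref{thm}(i) are in force.} Then $u_n$ is bounded in $L^qL^\infty$. The stresses $\Ss_n$ and $\sigma_{r,n}$ are bounded in $L^{q'}(\Omega_T)$, because $|\Ss|^{q'}\le C(1+F^*(\Ss))$ and $q'<3/2$. By compact embedding,
\begin{equation}\label{dual}
\rho_n\to\rho,\quad\rho_nu_n\to\rho u\quad\text{in }C([0,T];(W^{1,s}(\Omega))^*)\text{ for every }s>3 .
\end{equation}
The products $u\cdot(u_n-u)$ and $|u_n-u|^2$ are bounded in $L^{q/2}W^{1,q}$. Thus $\iint\rho_nu_n\cdot(u_n-u)$, $\iint\rho_nu\cdot(u_n-u)$ and $\iint(\rho_n-\rho)|u_n-u|^2$ all tend to zero. We conclude that
\begin{equation}\label{strongu}
\iint(\rho_n+\rho)|u_n-u|^2\to0,\qquad\rho_nu_n\otimes u_n\wto\rho u\otimes u\ \text{ in }L^1 .
\end{equation}

For $w\in W^{1,q}_0(\Omega)$, extended by zero, let $\ell[w](x)=\sup_{y\ne x}|w(y)-w(x)|/|y-x|$. Morrey's inequality bounds $\ell[w]^s$, for $3<s<q$, by a constant times the maximal function of $|\nabla w|^s$. Hence $\ell_n=\ell[v_n]$ is bounded in $L^q(\Omega_T)$.

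Let $\nu$ be the Young measure generated by $(\rho_n,\nabla u_n,\Ss_n,\sigma_{r,n},\ell_n)$. We denote its variables by $(r,\mathsf A,\mathsf S,\mathsf R,\ell)$ and put $\mathsf d=\tr\mathsf A$. We write $\av{\cdot}$ for integration against $\nu_{t,x}$, and $\Cov(X,Y)=\av{X:Y}-\av X:\av Y$. Inside brackets, $p,P,B$ are evaluated at $r$. Set
\[
\mathcal D=\Cov(\mathsf S+\mathsf R,\mathsf A)\in L^1(\Omega_T),\qquad E=\av P-P(\rho),\qquad\Pi=\av p-p(\rho).
\]
By \eqref{p} and Jensen's inequality, $0\le\Pi\le E/\underline a$. By strict convexity of $P$, the identity $E=0$ implies that $\rho_n\to\rho$ in measure.

\begin{lemma}\label{lem:mono}
We have $\mathcal D\ge0$ a.e., and $\Ss\in\partial F(\D u)$ a.e.\ on $\{\mathcal D=0\}$.
\end{lemma}

\begin{proof}
The graph of $\partial F$ is closed, so $\mathsf S:\mathsf A=F(\mathsf A^{\rm sym})+F^*(\mathsf S)$ on the support of $\nu$. By Jensen's inequality,
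\[
\Cov(\mathsf S,\mathsf A)\ge F(\D u)+F^*(\Ss)-\Ss:\D u\ge0 .
\]
It remains to show that $\Cov(\mathsf R,\mathsf A)\ge0$. Since $2/3+1/q<1$, this covariance is the weak $L^1$ limit of $\sigma_{r,n}:\nabla(u_n-u)$. Put $W_n=Q_n-Q$. Then $\sigma_{r,n}=\sigma_r+[Q,\Delta W_n]+o(1)$ in $L^{3/2}$. By \eqref{cancel}, the covariance is also the weak limit of $[Q,\Lambda_n-\Lambda]:\Delta W_n$.

Every term of \eqref{eq:Q} is bounded in $L^2(\Omega_T)$. By \eqref{cQ}, both $u_n\cdot\nabla W_n$ and $[W_n,\Lambda_n]$ tend to zero in $L^2$. Subtracting the equations for $Q_n$ and $Q$, we get
\[
[Q,\Lambda_n-\Lambda]=\Gamma\Delta W_n-\partial_tW_n-(u_n-u)\cdot\nabla Q+o(1)\quad\text{in }L^2(\Omega_T).
\]
Multiply by $\phi\Delta W_n$, where $0\le\phi\in C_c^\infty(\Omega_T)$. The first term on the right gives a nonnegative contribution. For the second,
\[
-\iint\phi\,\partial_tW_n:\Delta W_n=\iint\big(\partial_tW_n:(\nabla\phi\cdot\nabla W_n)-\tfrac12\partial_t\phi\,|\nabla W_n|^2\big)\to0 .
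\]
For the third, $Q\in L^2H^2_{\rm loc}$ shows that $\phi(u_n-u)\cdot\nabla Q$ is bounded in $L^{2q/(q+2)}H^1_0$. After integration by parts, its product with $\Delta W_n$ tends to zero by \eqref{cQ}.
\end{proof}

\begin{lemma}\label{lem:defect}
Suppose that
\begin{equation}\label{omega}
\omega:=\av{|p-p(\rho)|^{q'}}^{1/q'}\in L^{q'}(\Omega_T).
\end{equation}
Then $\rho$ is renormalized, $E\in L^{q'}(\Omega_T)$, and $\mathcal C:=\Cov(p,\mathsf d)\in L^1(\Omega_T)$. Moreover, $E$ is transported with source $-\mathcal C-\Pi\Div u$, initial value $0$, and a boundary value $E^\partial\ge0$ which vanishes on $\Gin$.
\end{lemma}

\begin{proof}
The integrability claims follow from \eqref{pP} and H\"older's inequality. Let $\av\cdot_\partial$ refer to the Young measure of $\rho_n^\partial$ with respect to $|\mu|$. It has barycentre $\rho^\partial$, it is a Dirac mass on $\Gin$, and $\av P_\partial\in L^1(|\mu|)$. For admissible $B$, the function $\av B$ is transported with source $-\av{\widehat B\mathsf d}$ and values $B(\rho_0)$, $\av B_\partial$.

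Apply Lemma \ref{lem:chain} to $z_k=\av{\Theta_k}$. The function $B(z_k)$ is transported with source
\[
-\widehat B(z_k)\Div u-B'(z_k)\av{\widehat\Theta_k}\Div u-B'(z_k)\big\langle(\widehat\Theta_k-\widehat\Theta_k(\rho))(\mathsf d-\Div u)\big\rangle .
\]
The last two terms tend to zero a.e.\ as $k\to\infty$. The first of them is bounded by $C|\Div u|$, because $|\av{\widehat\Theta_k}|\le z_k$ and $B'$ has compact support. For the other, note that $|(\widehat\Theta_k)'|=|r\Theta_k''|\le C1_{r\ge k}\le Cp'$ for $k\ge1$. That term is therefore dominated by $C\omega\av{|\mathsf d|^q}^{1/q}\in L^1$. Since $z_k\to\rho$ and $\av{\Theta_k}_\partial\to\rho^\partial$ a.e., the density is renormalized.

Now take $B=P_k:=\Theta_k\circ P$. The difference $\av{P_k}-P_k(\rho)$ is transported with initial value $0$, boundary value $\av{P_k}_\partial-P_k(\rho^\partial)$ and source $-\av{(\widehat P_k-\widehat P_k(\rho))\mathsf d}$. By \eqref{pP}, uniformly in $k$,
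\[
|P_k'|\le Cp',\qquad|(\widehat P_k)'|=\big|\Theta_k''(P)(P+p)P'+\Theta_k'(P)p'\big|\le Cp' .
\]
By \eqref{omega}, dominated convergence applies as $k\to\infty$. The limiting source is $-\av{(p-p(\rho))\mathsf d}=-\mathcal C-\Pi\Div u$, and $E^\partial=\av P_\partial-P(\rho^\partial)$.
\end{proof}

\section{Limit with respect to $N\to\infty$}\label{sec:N}

\begin{prop}\label{prop:eps}
Fix $0<\eps\le1$ and $j$. There are $(\rho,u,c,Q,\Ss)$ and $0\le h\in L^2(0,T)$ with all the properties of a weak solution for the $j$-th data, except that \eqref{w:u} is replaced by \eqref{M} for all $w\in W^{1,q}_0$ with $\Div w\in L^\infty$. The bounds \eqref{bounds} hold uniformly in $\eps$ and $j$. The functions $\rho,\rho^\partial$ lie between two positive constants, which may depend on $\eps$ and $j$.
\end{prop}

\begin{proof}
\emph{Step 1: the limit equation.} Apply Section \ref{sec:weak} to the Galerkin solutions. We have $h_N\wto h$ in $L^2(0,T)$, and $\|\Div v\|_{L^\infty}\le h$. By Lemma \ref{lem:exist}, $\rho_N$ and $\rho_N^\partial$ are bounded above and below uniformly in $N$. In particular, \eqref{omega} holds. The bounds \eqref{bounds} pass to the limit by lower semicontinuity.

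By \eqref{strongu}, the limit satisfies \eqref{M} for $w\in C_c^\infty$, with $\T$ replaced by the tensor $\overline\T$ containing $\av p$ instead of $p(\rho)$. The corresponding functional $\mathcal G$ belongs to $L^{q'}W^{-1,q'}$.

Let $w\in W_0^{1,q}$ have bounded divergence. Take $w_k\in C_c^\infty$ converging to $w$ in $W^{1,q}$. Take $g_k\in C_c^\infty$ of mean zero, with $g_k\to\Div w$ in $L^q$ and $\limsup\|g_k\|_{L^\infty}\le\|\Div w\|_{L^\infty}$. With the Bogovskii operator $\mathcal B$, the fields $w_k+\mathcal B(g_k-\Div w_k)\in C_c^\infty$ have divergence $g_k$ and converge to $w$ in $W^{1,q}$. Hence \eqref{M} extends to $w$.

\emph{Step 2: kinetic energy of the limit.} Let $k(t)=\frac12\int\rho|v|^2$. For all $s<t$ outside a null set, and with $w=v(s)$,
\begin{align*}
k(t)-k(s)&\ge\Big[\int\big(\rho v\cdot w-\tfrac12\rho|w|^2\big)\Big]_s^t\\
&\ge\int_s^t\Big(\mathcal G(w)-\int\rho u\cdot\nabla\tfrac12|w|^2-\eps h(t')h(s)\Big)dt' .
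\end{align*}
Put $t=s+\eta$, multiply by $\psi(s)/\eta$ with $0\le\psi\in C_c^\infty(0,T)$, and integrate in $s$. As $\eta\to0$, the time averages of $\mathcal G$, $\rho u$ and $h$ converge in $L^{q'}W^{-1,q'}$, $L^{q/(q-2)}L^2$ and $L^2$, respectively. Thus, in distributions,
\[
k'\ge-\int\overline\T:\nabla v-\int\rho v\otimes u:\nabla u_B-\eps h^2 .
\]
Comparing with \eqref{kinetic}, and using \eqref{strongu} and lower semicontinuity for $h_N$, we find
\[
\limsup_{N\to\infty}\iint\psi\,\T_N:\nabla v_N\le\iint\psi\,\overline\T:\nabla v .
\]

\emph{Step 3: identification.} By \eqref{strongu} and interpolation, $v_N\to v$ in $L^3L^\infty$. Hence the terms containing $\tau_N$ converge, by \eqref{cancel} and \eqref{cQ}. So do those containing $\sigma_{a,N}$. The products involving $p(\rho_N)$ and $\sigma_{r,N}$ are equi-integrable, and $\Ss_N:\D u_N\ge0$. Lemma \ref{lem:tools}(c) therefore gives $\int\mathcal D\le\int\mathcal C$ for a.e.\ $t$. By Lemma \ref{lem:defect},
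\[
\int E(t)+\int_0^t\!\!\int\mathcal D\le\frac1{\underline a}\int_0^t\|\Div u\|_{L^\infty}\int E .
\]
Gr\"onwall's lemma gives $E=0$, and then $\mathcal D=0$. Thus $\rho_N\to\rho$ strongly, $\overline\T=\T$, and the defect measures vanish. Lemma \ref{lem:mono} gives \eqref{law}.
\end{proof}

\section{Final level: the limit $\eps\to0$}\label{sec:eps}

Take the solutions of Proposition \ref{prop:eps} with $\eps=1/n$ and $j=n$, and use the notation of Section \ref{sec:weak}. By Section \ref{sec:diss}, their limit is a dissipative solution. We show that it is a weak solution.

Put $e_n=h_n/n$, so that $e_n\to0$ in $L^2(0,T)$. From \eqref{M},
\begin{equation}\label{Mst}
\Big|\iint\big(\rho_nu_n\cdot(\partial_t\varphi+u_n\cdot\nabla\varphi)-\T_n:\nabla\varphi\big)\Big|\le\|e_n\|_{L^1}\|\Div\varphi\|_{L^\infty(\Omega_T)}
\end{equation}
for $\varphi\in C_c^\infty(\Omega_T)$. Interior regularity bounds $\nabla Q_n$ in $L^{10/3}_{\rm loc}$. Thus $\tau_n$ is bounded in $L^{3/2}_{\rm loc}$ and converges strongly in $L^{q'}_{\rm loc}$. By mollification, \eqref{Mst} extends to compactly supported $\varphi$ with $\partial_t\varphi\in L^2$, $\nabla\varphi\in L^q$ and $\Div\varphi\in L^\infty$.

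\subsection{Pressure estimates}
Below, $\Delta^{-1}$ is the Newtonian potential operator on $\R^3$.

\begin{lemma}\label{lem:equi}
The sequence $p(\rho_n)$ is equi-integrable in $\Omega_T$.
\end{lemma}

\begin{proof}
Fix $s\ge\max\{q,\gamma'\}$ with $1/s+1/q<1/3$, and let $B_k(r)=\Theta_k((1+r)^{1/s})$. Then $B_k(\rho_n)$ and $\widehat B_k(\rho_n)$ are bounded in $L^\infty L^s$, uniformly in $k$ and $n$. Given $\phi\in C_c^\infty(\Omega_T)$, put $z=\nabla\Delta^{-1}(\phi B_k(\rho_n))$. The renormalized equation reads
\[
\partial_t(\phi B_k)=-\Div(\phi B_ku_n)+B_k(\partial_t\phi+u_n\cdot\nabla\phi)-\phi\widehat B_k\Div u_n .
\]
It follows that $z$ is bounded in $L^\infty W^{1,s}$ and $\partial_tz$ in $L^qL^s$, uniformly in $k$ and $n$.

Use $\varphi=\phi z$ in \eqref{Mst}. For fixed $k$ the right-hand side tends to zero. Since $\rho_nu_n$ is bounded in $L^qL^\gamma$ and $\rho_n|u_n|^2$ in $L^{q/2}L^\gamma$, we obtain
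\[
k\limsup_{n}\iint_{\{\rho_n\ge k^s\}}\phi^2p(\rho_n)\le\limsup_n\iint\phi^2p(\rho_n)B_k(\rho_n)\le C_\phi .
\]

Near the boundary, let $O_\delta=\{x\in\Omega:\dist(x,\partial\Omega)<\delta\}$ and use $w=\mathcal B(1_{O_\delta}-|O_\delta|/|\Omega|)$ in \eqref{M}. As $\|w\|_{W^{1,s}}\le C|O_\delta|^{1/s}$, integration in time gives
\[
\limsup_n\int_0^T\!\!\int_{O_\delta}p(\rho_n)\le C|O_\delta|^{1/s}.
\]
Times close to $0$ or $T$ are controlled by the bound in $L^\infty L^1$.
\end{proof}

We have no bound for $p(\rho_n)$ in $L^{q'}$. The next lemma gives such a bound for its oscillations.

\begin{lemma}\label{lem:osc}
Condition \eqref{omega} holds.
\end{lemma}

\begin{proof}
Let $B$ be admissible with $B(0)=0$, and let $\phi\in C_c^\infty(\Omega_T)$. Set
\[
f_n=\phi\,(B(\rho_n)-\av B),\qquad z_n=\nabla\Delta^{-1}f_n,\qquad y_n=\phi\av B(u_n-u).
\]
By Section \ref{sec:basic}, $z_n\to0$ uniformly on $\Omega_T$, and $\nabla z_n$ is bounded in $L^\infty(0,T;L^s(\R^3))$ for $1<s<\infty$. Since $\av B=0$ on $\{\rho=0\}$, \eqref{strongu} shows that $y_n\to0$ in measure. Being bounded in $L^qL^\infty$, it tends to zero in $L^2L^s$ for all $s<\infty$. The equations for $B(\rho_n)$ and $\av B$ give
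\[
\partial_tf_n+\Div(f_nu_n)=g_n-\Div y_n,
\]
with $g_n$ bounded in $L^q$ and supported in the support of $\phi$.

Consider
\[
Y_n:=\partial_tz_n+u_n\cdot\nabla z_n+\nabla\Delta^{-1}\Div y_n=\nabla\Delta^{-1}\big(g_n-\Div(f_nu_n)\big)+u_n\cdot\nabla z_n .
\]
Since $z_n$ is a gradient with divergence $f_n$, we have, in distributions on $\R^3$,
\begin{gather*}
\Div Y_n=g_n-f_n\Div u_n+(\nabla u_n)^\top:\nabla z_n,\\
\partial_kY_n^i-\partial_iY_n^k=\partial_ku_n\cdot\nabla z_n^i-\partial_iu_n\cdot\nabla z_n^k .
\end{gather*}
The Calder\'on--Zygmund inequality bounds $Y_n$ in $L^q(0,T;W^{1,s}(\R^3))$ for $3<s<q$. Writing $u_n\cdot\nabla z_n=\Div(z_n\otimes u_n)-z_n\Div u_n$, we see that $Y_n\to0$ in distributions on $\Omega_T$. By \eqref{dual} and the convergence of $y_n$,
\[
\iint\phi\rho_nu_n\cdot(\partial_tz_n+u_n\cdot\nabla z_n)\to0 .
\]

Now take $\varphi=\phi z_n$ in \eqref{Mst}. The terms containing a derivative of $\phi$ vanish in the limit. So do the terms containing the strongly convergent stresses $\tau_n$ and $\sigma_{a,n}$. Let the finite measure $\mathfrak m$ be the weak-$*$ limit of $|\Ss_n+\sigma_{r,n}|^{q'}$. Then
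\begin{align*}
\Big|\iint\phi^2\Cov(p,B)\Big|&=\lim_n\Big|\iint\phi(\Ss_n+\sigma_{r,n}):\nabla z_n\Big|\\
&\le C_q\Big(\iint|\phi|^{q'}d\mathfrak m\Big)^{1/q'}\Big(\iint|\phi|^q\av{|B-\av B|^q}\Big)^{1/q}.
\end{align*}
This inequality is unchanged by adding a constant to $B$, so it holds for every admissible $B$. Let $\mathfrak m_a\in L^1$ be the density of the absolutely continuous part of $\mathfrak m$. Concentrating $\phi$ at a point, we get
\[
|\av{(p-\av p)B}|\le C\mathfrak m_a^{1/q'}\av{|B|^q}^{1/q}\quad\text{a.e.}
\]
Use a countable family of $B$ that is uniformly dense in $C_c[0,\infty)$. Duality in $L^q(\nu_{t,x})$ gives $\av{|p-\av p|^{q'}}\le C\mathfrak m_a$ a.e.

It remains to bound $\Pi$. If $\av p>0$, let $r_*=p^{-1}(\av p)\ge\rho$. For $r\le r_*$, convexity gives $p(r_*)-p(r)\ge(r_*-r)p(r_*)/r_*$. Hence, by \eqref{pP},
\[
\Pi\le p'(r_*)\av{(r_*-r)^+}\le\frac{r_*p'(r_*)}{p(r_*)}\av{|p-\av p|}\le C\mathfrak m_a^{1/q'} .\qedhere
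\]
\end{proof}

\subsection{A density-weighted Lipschitz truncation}
We use two kinds of pairs $(U,\phi)$. Either $U=\Omega$ and $\phi=1$, or $U\Subset\Omega$ is an open ball and $0\le\phi\in C_c^\infty(\Omega)$ satisfies $\{\phi>0\}=U$. For $\lambda>0$, consider the fields on $\R^3$ which vanish outside $\Omega$ and have $\lambda$-Lipschitz components. Let $\mathcal K$ be the set of their restrictions to $\overline U$. It is a convex, compact subset of $C(\overline U;\R^3)$.

\begin{lemma}\label{lem:proj}
Let $0\le\rho\in L^1(\Omega)$ and $v\in W^{1,q}_0$. Let $Z$ be the support of the measure $\phi\rho\,dx$. All minimizers $w\in\mathcal K$ of $\int\phi\rho|v-w|^2$ coincide on $Z$. They satisfy $w(x)=v(x)$ at every $x\in Z$ with $\ell[v](x)\le\lambda$.
\end{lemma}

\begin{proof}
The first claim follows from strict convexity and continuity. For the second, put $C^i_\pm(y)=v^i(x)\pm\lambda|y-x|$. Then $C^i_-\le v^i\le C^i_+$ on $\R^3$. The field with components
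\[
\tilde w^i=\max\{C^i_-,\min\{w^i,C^i_+\}\}
\]
belongs to $\mathcal K$, and $\tilde w(x)=v(x)$. On the relatively open set $\{\tilde w\ne w\}$ we have $|\tilde w-v|<|w-v|$. By minimality, this set does not meet $Z$.
\end{proof}

Using the weakly continuous representatives of $\rho_n$ and $\rho_nv_n$, define
\[
L_n(t,w)=\int\phi\big(\rho_nv_n\cdot w-\tfrac12\rho_n|w|^2\big)(t),\qquad w\in\mathcal K .
\]
Define $L$ in the same way from $\rho$ and $\rho v$. For a.e.\ $t$, maximizing these functionals is the minimization problem of Lemma \ref{lem:proj}. Since $\rho_n>0$, the functional $L_n(t,\cdot)$ has a unique maximizer $w_n(t)$, which is continuous in $t$ by compactness. Lemma \ref{lem:proj} gives
\begin{equation}\label{coincide}
\nabla w_n=\nabla v_n\quad\text{a.e.\ in }\{\ell_n\le\lambda\}\cap\big((0,T)\times U\big).
\end{equation}

Along a subsequence, $w_n\to w$ weakly-$*$ in $L^\infty(0,T;W^{1,\infty}(U))$, with $w(t)\in\mathcal K$ for a.e.\ $t$. The subsequence may depend on $\phi$ and $\lambda$, but it generates the same $\nu$. Let $Z_t$ be the support of $\phi\rho(t)\,dx$. Put
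\[
\mathbb V_n=\Ss_n+\sigma_{r,n}-p(\rho_n)\I .
\]
This sequence is equi-integrable by Lemma \ref{lem:equi}.

\begin{prop}\label{prop:trunc}
For a.e.\ $t$, the field $w(t)$ maximizes $L(t,\cdot)$, and $w_n(t)\to w(t)$ on $Z_t$. For every $\psi\in C_c^\infty(0,T)$,
\begin{equation}\label{key}
\lim_{n\to\infty}\iint\psi\Big(\mathbb V_n:\nabla\big(\phi(w_n-w)\big)-\phi\rho_n\big((v-w)\otimes u\big):\nabla(w_n-w)\Big)=0 .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{dual}, $L_n\to L$ uniformly on $[0,T]\times\mathcal K$. Every accumulation point of $w_n(t)$ therefore maximizes $L(t,\cdot)$. For a.e.\ $t$, it follows that $w_n(t)$ converges on $Z_t$ to the common restriction of the maximizers. This pointwise limit agrees with the weak limit a.e.\ on $\{\phi\rho>0\}$, which proves the first assertion.

For $\xi\in\mathcal K$, test \eqref{M} with $\phi\xi$ and the continuity equation with $\phi|\xi|^2/2$. This gives
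\[
\Big|L_n(t,\xi)-L_n(s,\xi)-\int_s^tI_n(t',\xi)\,dt'\Big|\le C\int_s^te_n\,dt'\qquad(s<t),
\]
with $C$ independent of $n$ and $\xi$, where
\begin{multline*}
I_n(t,\xi)=\int\Big(\phi\rho_n\big((v_n-\xi)\otimes u_n\big):\nabla\xi+\rho_n\big(v_n\cdot\xi-\tfrac12|\xi|^2\big)u_n\cdot\nabla\phi\\
-\phi\rho_n(u_n\cdot\nabla u_B)\cdot\xi-\T_n:\nabla(\phi\xi)\Big).
\end{multline*}
In $\mathcal K$, uniform convergence implies weak-$*$ convergence of the gradients. Hence $I_n(t,\cdot)$ is continuous for a.e.\ $t$. As $C(\mathcal K)$ is separable, $I_n\in L^1(0,T;C(\mathcal K))$. It follows that $\Phi_n(t)=\max_{\mathcal K}L_n(t,\cdot)$ is absolutely continuous.

For $\eta$ of either sign,
\[
\Phi_n(t+\eta)-\Phi_n(t)\ge L_n(t+\eta,w_n(t))-L_n(t,w_n(t)).
\]
Let $t$ be a point of differentiability of $\Phi_n$ and a Lebesgue point of $e_n$ and of the $C(\mathcal K)$-valued map $I_n$. Dividing by $\eta$ and letting $\eta\to0^\pm$, we get
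\[
|\Phi_n'(t)-I_n(t,w_n(t))|\le Ce_n(t).
\]

Let $I$ be defined like $I_n$, using $\rho$, $u$ and the weak $L^1$ limit of $\T_n$. Passing to the limit for fixed $\xi$ shows that $\partial_tL(\cdot,\xi)=I(\cdot,\xi)$. The argument just given applies to any maximizer, so $\Phi=\max_{\mathcal K}L$ satisfies $\Phi'(t)=I(t,w(t))$ a.e. Since $\Phi_n\to\Phi$ uniformly,
\begin{equation}\label{II}
\lim_n\int_0^T\psi\,I_n(t,w_n(t))\,dt=\int_0^T\psi\,I(t,w(t))\,dt=\lim_n\int_0^T\psi\,I_n(t,w(t))\,dt .
\end{equation}

We compare the first and last expressions. By \eqref{strongu}, $u_n,v_n$ may be replaced by $u,v$ in all terms with the factor $\rho_n$. The sequence $\rho_n(1+|u|)^2$ converges weakly in $L^1$, and its integral over $\{\rho=0\}$ tends to zero. On $\{\phi\rho>0\}$ we have $w_n\to w$ a.e. Thus
\[
\int_0^T\!\!\int_U\rho_n(1+|u|)^2|w_n-w|\to0,
\]
and in those same terms each undifferentiated $w_n$ may be replaced by $w$. Finally, $\tau_n+\sigma_{a,n}$ converges strongly in $L^1$, so its product with $\nabla(\phi(w_n-w))$ has vanishing integral in the limit. What remains of \eqref{II} is \eqref{key}.
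\end{proof}

\subsection{Sign of the pressure correlation}

\begin{prop}\label{prop:sign}
We have $\mathcal C=\mathcal D$ a.e.\ on $\{\rho>0\}$. Consequently, $\mathcal C\ge0$ a.e.\ in $\Omega_T$.
\end{prop}

\begin{proof}
Let $\mathsf V=\mathsf S+\mathsf R-p\,\I$. Choose a continuous $\chi_\lambda:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\lambda/2]$ and to $0$ on $[\lambda,\infty)$. Define the integrable functions
\[
\mathcal X_\lambda=\big\langle\chi_\lambda(\ell)(\mathsf V-\av{\mathsf V}):(\mathsf A-\nabla u_B)\big\rangle,\qquad
\mathcal Y_\lambda=2\lambda\big\langle(1-\chi_\lambda(\ell))|\mathsf V-\av{\mathsf V}|\big\rangle .
\]
At almost every point, $\av{|\mathsf V|^{q'}}$ is finite by Lemma \ref{lem:osc}, and so is $\av{\ell^q+|\mathsf A|^q}$. Since $\lambda(1-\chi_\lambda(\ell))\le2\ell$, dominated convergence in $\nu_{t,x}$ gives
\begin{equation}\label{XY}
\mathcal X_\lambda\to\mathcal D-\mathcal C,\qquad\mathcal Y_\lambda\to0\qquad\text{a.e.\ as }\lambda\to\infty .
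\end{equation}

Let $0\le\psi\in C_c^\infty(0,T)$. By weak convergence,
\[
\iint\psi\phi\,\mathbb V_n:\nabla(w_n-w)=\iint\psi\phi\,(\mathbb V_n-\av{\mathsf V}):\nabla w_n+o(1).
\]
By \eqref{coincide}, $\chi_\lambda(\ell_n)\nabla v_n$ is bounded and $|\nabla w_n-\chi_\lambda(\ell_n)\nabla v_n|\le2\lambda(1-\chi_\lambda(\ell_n))$. Equi-integrability of $\mathbb V_n$ now yields
\begin{equation}\label{XYint}
\Big|\iint\psi\phi\,\mathcal X_\lambda\Big|\le\iint\psi\phi\,\mathcal Y_\lambda+\limsup_n\Big|\iint\psi\phi\,\mathbb V_n:\nabla(w_n-w)\Big| .
\end{equation}

Let $U$ be a ball. We estimate the last term by \eqref{key}, with constants $C_\lambda$ independent of $U$. By Lemma \ref{lem:proj},
\[
\phi\rho|v-w||u|\le C_\lambda\phi\,\mathcal Z_\lambda,\qquad\mathcal Z_\lambda:=\rho|u|(1+|v|)1_{\{\ell[v]>\lambda\}}\in L^1(\Omega_T).
\]
This controls the convective term in \eqref{key}. By equi-integrability, the term with $\nabla\phi$ contributes at most $\iint\psi\av{|\mathsf V|}|\nabla\phi|\limsup_n|w_n-w|$. The fields $w_n(t)-w(t)$ are uniformly bounded and Lipschitz, and tend to zero on $Z_t$. Hence
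\[
\limsup_n|w_n-w|(t,x)\le C_\lambda\delta_U(t),\qquad\delta_U(t):=\min\Big\{1,\sup_{y\in U}\dist(y,Z_t)\Big\}.
\]
As $\psi$ is arbitrary, for a.e.\ $t$ we obtain
\begin{equation}\label{slice}
\Big|\int\phi\,\mathcal X_\lambda\Big|\le\int\phi\,(\mathcal Y_\lambda+C_\lambda\mathcal Z_\lambda)+C_\lambda\delta_U(t)\int\av{|\mathsf V|}|\nabla\phi| .
\end{equation}

Restrict to $\lambda\in\mathbb N$ and to balls with rational centre and radius. Take for $\phi$ the rescaled copies, of integral one, of a fixed bump function. Then \eqref{slice} holds for all these choices outside one null set of times. Fix such a time. Let $x$ be a density point of $\{\rho(t)>0\}$ and a Lebesgue point of $\mathcal X_\lambda,\mathcal Y_\lambda,\mathcal Z_\lambda,\av{|\mathsf V|}$ at time $t$. Let $U$ run through balls containing $x$ whose radii $\eta$ tend to zero.

We claim that $\delta_U(t)=o(\eta)$. Indeed, suppose $y\in U$ and $\dist(y,Z_t)\ge\alpha\eta$ with $0<\alpha<1$. Then $\rho(t)=0$ a.e.\ on $U\cap B(y,\alpha\eta)$, a set of measure at least $\alpha^3\eta^3/C$. For fixed $\alpha$ and small $\eta$, this contradicts the choice of $x$.

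Since $\int\av{|\mathsf V|}|\nabla\phi|=O(1/\eta)$, the last term of \eqref{slice} tends to zero. Therefore $|\mathcal X_\lambda|\le\mathcal Y_\lambda$ a.e.\ on $\{\rho>0,\ \ell[v]\le\lambda\}$. As $\ell[v]$ is finite a.e., \eqref{XY} gives $\mathcal C=\mathcal D$ a.e.\ on $\{\rho>0\}$, and $\mathcal D\ge0$ by Lemma \ref{lem:mono}. On $\{\rho=0\}$, the measure $\nu$ is carried by $\{r=0\}$, so $\mathcal C=0$.
\end{proof}

\subsection{Strong convergence of the density}
Extend $E$ and $\Pi$ by zero to $(-\infty,T)\times\R^3$. We mollify the equation of Lemma \ref{lem:defect} in $x$. Since $E\in L^{q'}$, the commutator tends to zero in $L^1$. The terms $-\mathcal C$ and $-E^\partial\mu$ are nonpositive. Hence, for nondecreasing $\beta\in C^1[0,\infty)$ with bounded derivative and $\beta(0)=0$,
\begin{equation}\label{beta}
\partial_t\beta(E)+\Div(\beta(E)u)\le\big(\beta(E)-(E+\Pi)\beta'(E)\big)\Div u
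\end{equation}
in distributions on $(-\infty,T)\times\R^3$. We show that $E=0$.

\smallskip
\emph{The case $p=a\rho^\gamma$.} Here $E+\Pi=\gamma E$. Following the idea of \cite{BB}, take $\beta(E)=(E+\delta)^{1/\gamma}-\delta^{1/\gamma}$. Then
\[
|\beta(E)-\gamma E\beta'(E)|=\big|\delta(E+\delta)^{1/\gamma-1}-\delta^{1/\gamma}\big|\le\delta^{1/\gamma}.
\]
Thus $\int\beta(E(t))\le\delta^{1/\gamma}\|\Div u\|_{L^1(\Omega_T)}$ for a.e.\ $t$. Letting $\delta\to0$ gives $E=0$.

\smallskip
\emph{The case $\gamma\ge q'$.} Take $\beta(E)=E/(E+\delta)$. As $\delta\to0$, the function $(E+\Pi)\beta'(E)$ stays bounded and tends to zero. Hence $\theta=1_{\{E>0\}}$ satisfies $\partial_t\theta+\Div(\theta u)\le\theta\Div u$. Mollify in $x$ and then, on a sufficiently fine scale, in $t$, using only past times. By Lemma \ref{lem:tools}(d) we obtain smooth functions $0\le\theta_k\le1$ with
\[
\theta_k(0)=0,\qquad\theta_k\to\theta\text{ a.e.},\qquad\partial_t\theta_k+u\cdot\nabla\theta_k\le r_k,\qquad r_k\to0\text{ in }L^q .
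\]
Multiply the inequality by $0\le\varphi\in C_c^1([0,T)\times\R^3)$ and integrate over the exterior of $\Omega$, where $\theta=0$. This gives $\liminf_k\int\theta_k\varphi\,d\mu\ge0$. By density, the same holds for every nonnegative $\varphi\in L^1(|\mu|)$.

Now test the continuity equation with $\psi\theta_k$, where $0\le\psi\in C^1_c[0,T)$:
\[
-\iint\psi'\rho\theta_k\le\iint\psi\rho\,r_k-\int_{(0,T)\times\partial\Omega}\psi\rho^\partial\theta_k\,d\mu .
\]
Since $\rho\in L^{q'}$, the limit gives $-\iint\psi'\rho\theta\le0$. Choosing nonincreasing $\psi$, we get $\rho\theta=0$. As $E=0$ on $\{\rho=0\}$, we conclude that $E=0$ a.e.

\smallskip
In both cases $\rho_n\to\rho$ in measure. By Lemma \ref{lem:equi} and \eqref{pP}, $p(\rho_n)\to p(\rho)$ and $P(\rho_n)\to P(\rho)$ in $L^1(\Omega_T)$. Together with \eqref{strongu}, this shows that $\mathfrak R=0$ and $\mathfrak E=0$. The density is renormalized by Lemma \ref{lem:defect}.

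\subsection{Limit in the rheological law}
To cover the vacuum as well, apply Proposition \ref{prop:trunc} with $U=\Omega$ and $\phi=1$. The sequence $\rho_n(v-w)\otimes u$ now converges strongly in $L^1$, so the convective term in \eqref{key} tends to zero. By \eqref{XYint},
\[
\Big|\iint\psi\,\mathcal X_\lambda\Big|\le\iint\psi\,\mathcal Y_\lambda\qquad(0\le\psi\in C_c^\infty(0,T)).
\]
Since $r=\rho$ holds $\nu$-a.e., we have $\mathcal C=0$, and the pressure drops out of $\mathsf V-\av{\mathsf V}$. Thus $\mathcal X_\lambda$ and $\mathcal Y_\lambda$ are dominated by
\[
C\av{|\mathsf S+\mathsf R|^{q'}}^{1/q'}\av{1+|\mathsf A|^q+\ell^q}^{1/q}\in L^1(\Omega_T).
\]
By \eqref{XY}, $\iint\psi\mathcal D=0$. Lemma \ref{lem:mono} gives $\mathcal D=0$ and $\Ss\in\partial F(\D u)$ a.e.\ in $\Omega_T$. The proof of Theorem \ref{thm}(i) is complete. \qed

\section{Further remarks}\label{sec:remarks}

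The condition $q>3$ is essential to our truncation. It ensures that $\ell[v]\in L^q$, so that the projection leaves the velocity unchanged on a large set, however irregular the density is. For $q\le3$, or without the upper bound on $F$, we obtain only dissipative solutions.

The alternative on the pressure in Theorem \ref{thm}(i) is used only to deduce $E=0$ from \eqref{beta}. Since $q'<3/2$, it covers all isentropic laws and all laws \eqref{p} with $\gamma\ge3/2$. We do not know whether it can be dropped for the remaining laws in \eqref{p}.

\appendix
\section{Some auxiliary results}

The following facts are classical. See \cite{Resh} for (a), \cite[Chapter III]{Galdi} for (b), \cite[Chapter 6]{Ped} for (c) and \cite[Lemma II.1]{DL} for (d).

\begin{lemma}\label{lem:tools}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain and $1<q<\infty$.
\begin{itemize}
\item[(a)] $\|\nabla w\|_{L^q}\le C\|\D w-\frac13(\Div w)\I\|_{L^q}$ for all $w\in W^{1,q}_0(\Omega;\R^3)$.
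\item[(b)] There is a linear right inverse $\mathcal B$ of the divergence on functions of mean zero. It is bounded from $L^s$ to $W^{1,s}_0$ for $1<s<\infty$, and it preserves $C_c^\infty(\Omega)$.
\item[(c)] A sequence $y_n$ bounded in $L^1$ has a subsequence generating a Young measure. For a Carath\'eodory function $f$, we have $f(\cdot,y_n)\wto\av f$ in $L^1$ if this sequence is equi-integrable, and $\int\av f\le\liminf\int f(\cdot,y_n)$ if $f\ge0$. A component whose marginal is a Dirac mass a.e.\ converges in measure.
\item[(d)] Let $u\in L^q(0,T;W^{1,q}(\R^3))$, and let $z\in L^s((0,T)\times\R^3)$ have bounded support, with $q'\le s\le\infty$. Denote mollification in $x$ by the subscript $\eta$. Then $\Div(z_\eta u)-(\Div(zu))_\eta\to0$ in $L^m$, where $1/m=1/q+1/s$.
\end{itemize}
\end{lemma}

Renormalization up to the boundary is treated in \cite[Chapter VI]{BF}. We include a proof of the form we need.

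\begin{lemma}\label{lem:chain}
Let $u-u_B\in L^qW^{1,q}_0$. Suppose that \eqref{transport} holds with $z,z_0,z^\partial$ bounded and $f\in L^1(\Omega_T)$. For $B\in C^1(\R)$, the function $B(z)$ is transported with source $B'(z)f-\widehat B(z)\Div u$ and values $B(z_0)$, $B(z^\partial)$.
\end{lemma}

\begin{proof}
We may assume that $B'$ is bounded. Let $g\in C_c^\infty(\R\times\R^3)$, $y=(z-g)1_\Omega$ and $D_t=\partial_t+u\cdot\nabla$. By \eqref{transport}, the Gauss--Green formula and Lemma \ref{lem:tools}(d),
\[
D_ty_\eta=(f-z\Div u-D_tg)1_\Omega-\big((z^\partial-g)\mu\big)_\eta+o(1)\quad\text{in }L^1((0,T)\times\R^3),
\]
with $y_\eta(0)=((z_0-g(0))1_\Omega)_\eta$. Apply the ordinary chain rule to $B(g+y_\eta)-B(g)$, which converges to $(B(z)-B(g))1_\Omega$. Then add the Gauss--Green formula for $B(g)$ on $\Omega$. We obtain the asserted identity with boundary value $B(g)$, up to an error of at most $\|B'\|_{L^\infty}\|\varphi\|_{L^\infty}\|z^\partial-g\|_{L^1(|\mu|)}$. Finally, let $g\to z^\partial$ in $L^1(|\mu|)$.
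\end{proof}

\begin{lemma}\label{lem:exist}
Let $u\in C([0,T];C^1(\overline\Omega))$ equal $u_B$ on $\partial\Omega$, and let $0<\underline r\le\rho_0,\rho_B\le\overline r$. The continuity equation has a unique bounded solution $(\rho,\rho^\partial)$. With $A(t)=\int_0^t\|\Div u\|_{L^\infty}$,
\[
\underline re^{-A(t)}\le\rho,\rho^\partial\le\overline re^{A(t)} .
\]
The map $u\mapsto\rho$ is continuous into $L^s(\Omega_T)$ for $s<\infty$.
\end{lemma}

\begin{proof}
Existence and uniqueness of a bounded solution with bounded trace, on a bounded Lipschitz domain, are proved in \cite[Section VI.1]{BF}. Apply Lemma \ref{lem:chain} and Gr\"onwall's lemma successively to the squares of $\rho^-$, $(\rho e^{-A}-\overline r)^+$ and $(\underline r-\rho e^{A})^+$. These functions and their boundary values vanish, which gives the bounds.

If $u_k\to u$, uniqueness gives $\rho_k\to\rho$ weakly-$*$. By Lemma \ref{lem:chain}, $y=\overline{\rho^2}-\rho^2\ge0$ is transported with source $-y\Div u$, initial value $0$, and a nonnegative boundary value vanishing on $\Gin$. Hence $y=0$, and the convergence is strong.
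\end{proof}

\end{document}
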